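\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\la}{\left\langle}
\newcommand{\ra}{\right\rangle}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Mean Field Analysis of Neural Networks:\\ Global Convergence at Polynomial Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that stochastic gradient descent minimizes the training loss of a one-hidden-layer network in the mean-field scaling, using a width and a number of steps that are polynomial in the sample size. There is no added noise, regularization or convergence hypothesis. The labels are arbitrary, and the sample size may be exponential in the dimension. The inputs must be separated, and the variance of the Gaussian initialization must exceed a threshold. For the error function, and for GELU in classification, the threshold depends only on the separation. For tanh, the logistic function and SiLU it is logarithmic, and for the logistic function we show that a logarithm is necessary. For sigmoids we also prove a population risk bound, and we extend the central limit theorem to the fully trained network.
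\end{abstract}

\section{Introduction}

The training of a wide network with one hidden layer is described, in the mean-field scaling, by a nonlinear transport equation \cite{ChizatBach,MMN,RVE,LLN}. Sirignano and Spiliopoulos \cite{CLT} proved that the fluctuations around this limit are Gaussian. These limit theorems concern a fixed time interval, and they do not say whether training succeeds. The general results on success are conditional: if the mean-field flow converges, and some regularity conditions hold, then its limit is optimal \cite{ChizatBach,PPP}. They bound neither the width nor the training time. Bach and Chizat \cite{BachChizat} name such bounds as an open problem.

This paper gives unconditional polynomial bounds for the algorithm of \cite{LLN,CLT}. Here is a typical case. Take $n\le e^{cd}$ random points on the unit sphere, with $c$ a small constant, append a bias coordinate, and assign any labels in $[-Y,Y]$. Use the activation $\operatorname{erf}$ and Gaussian hidden weights whose variance is a large enough absolute constant. Then, with high probability, a network of width $\operatorname{poly}(n,Y)$ drives the square loss to zero, at an exponential rate with a polynomial time constant. The mean-field flow also converges, and the central limit theorem holds on $[0,\infty]$.

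The proof avoids comparing the network with its mean-field limit, since that comparison loses a factor exponential in time. Whatever the hidden layer does, the output layer performs online convex optimization. If a fraction $p$ of the hidden units keep useful features, the output layer needs a time of order $1/p$ to exploit them. The other units may move, cluster or saturate in any way. A unit that starts deep in a flat region of the activation keeps its feature for a long time. For the error function, the Gaussian tail of the initialization supplies a fraction $p\approx T^{-\kappa}$ of units that last until time $T$. The exponent $\kappa$ is inversely proportional to the variance, and the argument closes when $\kappa<1$. GELU has no flat region with a nonzero value. There we use its negative minimum, at which the logistic loss traps suitable units.

Quantitative convergence is known in several other settings. These include the lazy scaling, where the features barely change \cite{Lazy,Du,JiTelgarsky}, and dynamics with added noise and regularization \cite{Chizat22,Nitanda}. For noiseless mean-field training, \cite{ChenFL} treats linearly independent inputs, so that $n\le d$. The paper \cite{Mahankali} treats particular single-index targets, and \cite{CCCF} proves local rates. Bounds on the fluctuations that are uniform in time have required either an assumed decay of the mean-field loss \cite{ChenCLT,GlasgowBruna} or strong regularization \cite{Guillin}.

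Several of our ingredients have precedents. The regret inequality is that of online gradient descent \cite{Zinkevich}. Comparison arguments of this type are used in \cite{Daniely,JiTelgarsky}, in regimes where the hidden layer stays near its initial value. Kohler and Krzy\.zak \cite{KohlerKrzyzak} fit data with a saturated subnetwork that does not move, using weights uniform on $[-n^4,n^4]$; see also \cite{DrewsKohler}. In \cite{ChenFL}, too, a fraction of the units keeps a kernel nondegenerate. The use of an integrable residual to control fluctuations follows \cite{ChenCLT,GlasgowBruna}. What is new here is that the tail of a Gaussian law of constant or logarithmic variance suffices, even when nearly all units move. The trapping argument for GELU and the matching lower bound are also new, to our knowledge.

Consider the network and the risk
\[
g^N_\theta(x)=\frac1N\sum_{i=1}^N c^i\sigma(w^i\cdot x),\qquad
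L(\theta)=\int\ell\big(g^N_\theta(x),y\big)\,\pi(dx,dy),
\]
where $\theta^i=(c^i,w^i)\in\R^{1+d}$. We write $L(F)$ for the risk of a function $F$. Both layers are trained by stochastic gradient descent (SGD):
\begin{equation}\label{SGD}
c^i_{k+1}=c^i_k+\frac{\rho_k}{N}\sigma(w^i_k\cdot x_k),\qquad
w^i_{k+1}=w^i_k+\frac{\rho_k}{N}c^i_k\sigma'(w^i_k\cdot x_k)x_k,
\end{equation}
with $\rho_k=-\partial_v\ell(v,y_k)$ evaluated at $v=g^N_{\theta_k}(x_k)$. For the square loss $\ell=\frac12(y-v)^2$, this is the algorithm of \cite{CLT} with learning rate $\alpha=1$. Step $k$ corresponds to time $k/N$.

\begin{assumption}\label{A1}
The loss, the data and the initialization satisfy the following.
\begin{itemize}
\item The loss $\ell(\cdot,y)$ is nonnegative, convex and $C^1$, and $(\partial_v\ell)^2\le2\ell$. This covers the square loss and the logistic loss $\log(1+e^{-yv})$, $y=\pm1$.
\item The samples $(x_k,y_k)$ are i.i.d.\ with law $\pi$. The support $\mathcal X$ of the inputs lies in the unit ball. For some $Y\ge1$ we have $|y|\le Y$ and $\ell(0,y)\le Y^2$.
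\item The pairs $(c^i_0,w^i_0)$ are i.i.d.\ and independent of the samples. The hidden weight $w_0^i$ has law $\mathcal N(0,s^2I_d)$. The output weight $c^i_0$ is independent of it, symmetric, and bounded by $1$ in absolute value. The choice $c_0^i=0$ is allowed.
\end{itemize}
\end{assumption}

\begin{assumption}\label{A2}
There are $B\ge1$, $\beta>0$ and $q\in\{1,2\}$ for which one of the following holds.
\begin{itemize}
\item[(S)] $\sigma\in C_b^\infty$, $|\sigma|\le1$, and $\sigma$ has distinct limits $\sigma_\pm$ at $\pm\infty$. With $\sigma_\infty=\sigma_+\mathbf 1_{z>0}+\sigma_-\mathbf 1_{z\le0}$,
\[
|\sigma'(z)|+|\sigma(z)-\sigma_\infty(z)|\le Be^{-\beta|z|^q}.
\]
\item[(R)] $\sigma\in C^2$, and both $|\sigma'(z)|$ and $|z\sigma'(z)-\sigma(z)|$ are at most $B$. For $z\le0$, $|\sigma(z)|+|\sigma'(z)|\le Be^{-\beta|z|^q}$. At some point $z_*$ we have $\sigma(z_*)<0$, $\sigma'(z_*)=0$ and $\sigma''(z_*)>0$.
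\end{itemize}
\end{assumption}

Condition (S) holds for $\operatorname{erf}$ with $(q,\beta)=(2,1)$, and for $\tanh$ and the logistic function with $q=1$. Condition (R) holds for GELU with $q=2$ and any $\beta<1/2$, and for SiLU with $q=1$. Unless stated otherwise, $C$ denotes a constant that depends only on $\sigma$ and may change from line to line.

\subsection{The Finite-Time Limit Theorems}

Let $\nu^N_k=\frac1N\sum_i\delta_{\theta^i_k}$ and $\mu^N_t=\nu^N_{\lfloor Nt\rfloor}$. Write $\la f,\mu\ra=\int f\,d\mu$ and $\phi_x(c,w)=c\sigma(w\cdot x)$. For the square loss, the mean-field limit $\bar\mu_t$ is the law of the solution of
\begin{equation}\label{MF}
\frac{d\bar\theta_t}{dt}=\int\big(y-\la\phi_x,\bar\mu_t\ra\big)\nabla\phi_x(\bar\theta_t)\,\pi(dx,dy),\qquad\bar\theta_0\sim\bar\mu_0,
\end{equation}
where $\bar\mu_0$ is the law of $\theta_0^1$. Under (S) this equation is well posed for our initializations \cite{LLN,PPP}. Set $\eta^N_t=\sqrt N(\mu^N_t-\bar\mu_t)$. We use the following consequence of the main theorem of \cite{CLT}.

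\begin{theorem}[\cite{CLT}]\label{Old}
Take the square loss and $\sigma\in C_b^\infty$, and let $\pi$ and $\bar\mu_0$ have compact support. For every $f\in C^\infty(\R^{1+d})$ and $T<\infty$, the process $\la f,\eta^N\ra$ converges in distribution in $D_\R([0,T])$ to a continuous centered Gaussian process $\la f,\bar\eta\ra$.
\end{theorem}

\subsection{Main Results: Global Convergence}

A unit vector $u$ has \emph{margin} $\gamma$ if $|u\cdot x|\ge\gamma$ for all $x\in\mathcal X$. Let $\omega=\E\sup_{x\in\mathcal X}|\zeta\cdot x|$, where $\zeta\sim\mathcal N(0,I_d)$. Then $\omega^2\le d$, and $\omega^2\le2\log(2n)$ if $\mathcal X$ has $n$ points. For $A\ge1$ define
\begin{equation}\label{pdef}
m(A)=\Big(\frac{\log(B_1A^2)}{\beta}\Big)^{1/q},\qquad
p(A)=\frac14\,\PP\Big(\zeta_1\ge\frac{m(A)+B_1}{s\gamma}+\frac{2\omega}{\gamma}\Big).
\end{equation}
The constant $B_1$ depends only on $\sigma$. It equals $2B$ in case (S), and it is chosen in Section \ref{SecGELU} in case (R). The conditions on the variance enter only through the next lemma.

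\begin{lemma}\label{Tail}
The bound $p(A)\ge C^{-1}e^{-C\omega^2/\gamma^2}A^{-\kappa}$ holds in each of the following cases.
\begin{itemize}
\item[(a)] $q=2$ and $1/(\beta s^2\gamma^2)<\kappa<1$. Here $C$ also depends on $\kappa$ and $s\gamma$.
\item[(b)] $q=1$, $\kappa=1/2$ and $s^2\gamma^2\ge C_0\log(2A)$, where $C_0$ depends only on $\sigma$.
\end{itemize}
\end{lemma}

Our first result holds for a general data distribution. It says that SGD competes with every combination of halfspaces that have a margin.

\begin{theorem}\label{Oracle}
Let Assumption \ref{A1} and (S) hold. Let $F(x)=\sum_{l=1}^Ja_l\sigma_\infty(u_l\cdot x)$, where each $u_l$ has margin $\gamma$. Let $T\in\mathbb N$, $\delta\le1/2$, $p=p(3YT)$ and $N\ge8p^{-1}\log(J/\delta)$. With probability at least $1-\delta$ over the initialization,
\[
\Big(1-\frac1N\Big)\frac1{NT}\sum_{k<NT}\E\big[L(\theta_k)\mid\theta_0\big]\le\Big(1+\frac1T\Big)L(F)+\frac1T+\frac{3\norm a_1^2}{pT}.
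\]
\end{theorem}

For $\operatorname{erf}$ with $s\gamma>1$ and $N\ge T$, the excess over $L(F)$ is therefore $O(T^{\kappa-1})$ with $\kappa<1$.

Now let $\pi$ be uniform on training pairs $(\sx_j,\sy_j)$, $1\le j\le n$, with $n\ge2$. We call the inputs \emph{$\gamma$-separated} if for each $j$ there are unit vectors $u_j^\pm$ of margin $\gamma$ such that $u_j^+\cdot\sx_l$ and $u_j^-\cdot\sx_l$ have different signs exactly when $l=j$. Nonzero, pairwise nonparallel inputs are $\gamma$-separated for some $\gamma>0$. To see this, perturb a generic vector of $\sx_j^\perp$ by small multiples of $\pm\sx_j$.

\begin{theorem}\label{Main}
Let Assumption \ref{A1} and (S) hold, with the square loss and $\gamma$-separated inputs. Suppose that $A\ge1$ satisfies
\begin{equation}\label{star}
A\,p(A)\ge768\,|\sigma_+-\sigma_-|^{-2}\,n^{5/2}\,Y.
\end{equation}
If $N\ge CA^7$, then with probability at least $1-e^{-N/(CA^7)}$,
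\[
L(\theta_k)\le8Y^2e^{-k/(AN)}\qquad\text{for all }k\ge0,
\]
and $\theta_k$ converges to a global minimizer. The mean-field flow $\bar\mu_t$ converges exponentially fast in $W_2$ to a measure of zero loss.

Condition \eqref{star} holds with $A=(2nY)^{C'/\gamma^2}$ in each of the following cases.
\begin{itemize}
\item[(a)] $q=2$ and $\beta s^2\gamma^2>1$, with $C'=C'(\sigma,s\gamma)$.
\item[(b)] $q=1$ and $s^2\ge C\gamma^{-4}\log(2nY)$, with $C'=C'(\sigma)$.
\end{itemize}
\end{theorem}

For GELU and SiLU we consider classification. We call the inputs \emph{$\gamma$-exposed} if $|\sx_j|=1$ and for each $j$ there is a unit vector $u_j\perp\sx_j$ with $u_j\cdot\sx_l\le-\gamma$ for all $l\ne j$.

\begin{theorem}\label{GELU}
Let Assumption \ref{A1} and (R) hold, with the logistic loss, $\gamma$-exposed inputs, arbitrary labels $\sy_j=\pm1$ and $s\ge1$. Let $T\ge Cn$ be an integer, $\delta\le1/2$, and
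\[
N\ge C\big(s^2d+T^2+s\,p(T)^{-1}\log(n/\delta)\big).
\]
With probability at least $1-\delta$ over the initialization,
\[
\frac1{NT}\sum_{k<NT}\E\big[L(\theta_k)\mid\theta_0\big]\le\frac{Csn^2\log^2T}{T\,p(T)}.
\]
\end{theorem}

By Lemma \ref{Tail}, for fixed $\gamma$ the average loss falls below $\epsilon$ with $N$ and $T$ polynomial in $n$, $d$, $s$ and $1/\epsilon$. This holds for GELU if $s\gamma>\sqrt2$, and for SiLU if $s^2\gamma^2\ge C\log T$.

\begin{remark}
Let $\sx_j=(\xi_j,1)/\sqrt2$, where the $\xi_j$ are unit vectors with $\xi_j\cdot\xi_l\le1-\varrho$ for $j\ne l$, and $0<\varrho\le1$. These inputs are $(\varrho/4)$-separated: take $u_j^-=(0,-1)$ and $u_j^+$ proportional to $(\xi_j,\varrho/2-1)$. They are $(\varrho/2)$-exposed: take $u_j=(\xi_j,-1)/\sqrt2$. It thus suffices that $s>4/\varrho$ for $\operatorname{erf}$ and $s>2\sqrt2/\varrho$ for GELU, whatever the values of $n$, $d$ and the labels. With high probability, $e^{cd}$ independent uniform points have $\varrho=1/2$.
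\end{remark}

The next result describes the fluctuations at the end of training. We truncate the Gaussian law so that Theorem \ref{Old} applies. Let $\mu^N_\infty$ be the limit of $\nu^N_k$ when it exists, and $\nu_0^N$ otherwise. We identify $[0,\infty]$ with $[0,1]$ by an increasing homeomorphism.

\begin{theorem}\label{CLTinf}
In the setting of Theorem \ref{Main}, condition $w^i_0$ on a ball of Gaussian measure at least $1-p(A)$. The conclusions of that theorem remain true. For every $f\in C^\infty(\R^{1+d})$, the limit $\la f,\bar\eta_\infty\ra=\lim_{t\to\infty}\la f,\bar\eta_t\ra$ exists almost surely, and $\la f,\eta^N\ra$ converges in distribution to $\la f,\bar\eta\ra$ in $D_\R([0,\infty])$. In particular, at every test input $x$, the prediction of the fully trained network has Gaussian fluctuations on the scale $N^{-1/2}$ around $\la\phi_x,\bar\mu_\infty\ra$.
\end{theorem}

Finally, the factor $\log Y$ in Theorem \ref{Main}(b) cannot be replaced by anything of smaller order.

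\begin{theorem}\label{Lower}
Take $\sigma(z)=1/(1+e^{-z})$, the square loss, $c_0^i=0$, and the data
\[
\sx_1=(\tfrac12,0),\quad\sx_2=(0,\tfrac12),\quad\sx_3=(\tfrac12,\tfrac12),\qquad\sy_1=\sy_2=Y,\quad\sy_3=Y/2.
\]
Let $Y$ be a large integer, $N\ge Y^2$ and $s>0$. With probability at least
\[
1-6N\exp\Big(-\frac{\log^2Y}{16s^2}\Big)-3e^{-Y/300},
\]
we have $L(\theta_k)\ge Y^2/50$ for all $k\le e^{Y/100}$.
\end{theorem}

On these data, a polynomial width and polynomially many steps suffice when $s^2=C\log Y$. When $s^2=o(\log Y)$, every polynomial width $N\ge Y^2$ fails for exponentially many steps. The same example shows that Theorem \ref{Main} is not a statement about lazy training; see Remark \ref{NotLazy}.

\subsection{Outline of Paper}
Section \ref{SecPrelim} contains the regret inequality and the estimates for saturated units. Theorems \ref{Oracle}, \ref{Main} and \ref{GELU} are proven in Sections \ref{SecOracle}, \ref{SecMain} and \ref{SecGELU}. Section \ref{SecCLT} extends the central limit theorem, and Section \ref{SecLower} proves the lower bound. Section \ref{SecConc} states what remains open. Lemma \ref{Tail} is proven in the appendix.

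\section{Preliminary Calculations}\label{SecPrelim}

For $b,b'\in\R^N$ let $(b,b')=\frac1N\sum_ib^ib'^i$ and $\norm b^2=(b,b)$. Define
\[
S_k=\big(\sigma(w^i_k\cdot x_k)\big)_{i\le N},\qquad
\ell_k=\ell\big((c_k,S_k),y_k\big),\qquad
A_k=\frac1N\sum_{j<k}|\rho_j|.
\]
Let $\mathcal F_k$ be generated by $\theta_0$ and the first $k$ samples. Then $\E[\ell_k\mid\mathcal F_k]=L(\theta_k)$.

\subsection{Regret of the output layer}

\begin{lemma}\label{Regret}
Suppose that $\norm{S_k}^2\le H$ for all $k<K$. Then, for every $b\in\R^N$,
\[
\norm{c_K-b}^2+\frac2N\Big(1-\frac HN\Big)\sum_{k<K}\ell_k\le\norm{c_0-b}^2+\frac2N\sum_{k<K}\ell\big((b,S_k),y_k\big).
\]
\end{lemma}
\begin{proof}
By \eqref{SGD},
\[
\norm{c_{k+1}-b}^2=\norm{c_k-b}^2+\frac2N\rho_k(c_k-b,S_k)+\frac{\rho_k^2}{N^2}\norm{S_k}^2.
\]
Convexity gives $\rho_k(c_k-b,S_k)\le\ell((b,S_k),y_k)-\ell_k$. Use $\rho_k^2\le2\ell_k$ and sum over $k$.
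\end{proof}

The inequality holds along every sample path, and it assumes nothing about how the hidden weights move.

\subsection{Saturated units}

For a unit vector $u$ of margin $\gamma$, let
\[
\mathcal S_u=\big\{w:\ \operatorname{sgn}(u\cdot x)\,w\cdot x\ge m(A)+1\text{ for all }x\in\mathcal X\big\}.
\]

\begin{lemma}\label{Frozen}
Assume (S), and let $A\ge1$.
\begin{itemize}
\item[(i)] $\PP(w_0^i\in\mathcal S_u)\ge2p(A)$.
\item[(ii)] If $A_k\le A$, then $|c^i_k|\le2A$ for all $i$. If also $w^i_0\in\mathcal S_u$, then
\[
\sup_{x\in\mathcal X}\big|\sigma(w^i_k\cdot x)-\sigma_\infty(u\cdot x)\big|\le\frac1{2A^2}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
Write $w_0^i=s(\zeta_1u+\zeta^\perp)$, where $\zeta_1$ and $\zeta^\perp\perp u$ are independent standard Gaussians. Jensen's inequality gives $\E\sup_x|\zeta^\perp\cdot x|\le\omega$. So this supremum is at most $2\omega$ with probability at least $1/2$. If in addition $s\gamma\zeta_1\ge m(A)+1+2s\omega$, then $w_0^i\in\mathcal S_u$. This proves (i).

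Since $|\sigma|\le1$, we have $|c^i_j|\le1+A\le2A$ for $j\le k$. Let $w_0^i\in\mathcal S_u$, and suppose that $|w^i_l-w^i_0|\le1$ for all $l<j$, where $j\le k$. For these $l$ we have $|w^i_l\cdot x_l|\ge m(A)$, and so
\[
|\sigma'(w^i_l\cdot x_l)|\le Be^{-\beta m(A)^q}=\frac1{2A^2}.
\]
Hence $|w^i_j-w^i_0|\le A_j\cdot2A/(2A^2)\le1$. By induction, $\operatorname{sgn}(u\cdot x)\,w^i_k\cdot x\ge m(A)$ on $\mathcal X$, and (S) gives the claim.
\end{proof}

We also use the following form of Chernoff's bound. If each of $J$ sets has $\bar\mu_0$-measure at least $p$, then
\begin{equation}\label{Chernoff}
\PP\big(\text{each set contains at least }Np/2\text{ of the }\theta^i_0\big)\ge1-Je^{-Np/8}.
\end{equation}

\section{The Population Risk Bound}\label{SecOracle}

\begin{proof}[Proof of Theorem \ref{Oracle}]
Let $K=NT$ and $A=3YT$. Apply Lemma \ref{Regret} with $H=1$ and $b=0$. Since $N\ge2$, we obtain $\frac1N\sum_{k<K}\ell_k\le1+2TY^2\le3TY^2$. By the Cauchy--Schwarz inequality,
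\[
A_K^2\le T\cdot\frac2N\sum_{k<K}\ell_k\le6T^2Y^2\le A^2.
\]
So Lemma \ref{Frozen}(ii) applies to all $k\le K$, on every sample path.

Let $I_l=\{i:w^i_0\in\mathcal S_{u_l}\}$. By \eqref{Chernoff}, with probability at least $1-\delta$ we have $|I_l|\ge Np/2$ for all $l$. On this event put
\[
b=\sum_{l=1}^Ja_l\frac N{|I_l|}\mathbf 1_{I_l}.
\]
Then $\norm b^2\le2\norm a_1^2/p$, and Lemma \ref{Frozen} gives
\[
|(b,S_k)-F(x_k)|\le e:=\frac{\norm a_1}{2A^2}.
\]
The function $\sqrt{\ell(\cdot,y)}$ is $1$-Lipschitz. Therefore
\[
\ell\big((b,S_k),y_k\big)\le\Big(1+\frac1T\Big)\ell(F(x_k),y_k)+(1+T)e^2,
\]
and the last term is at most $\norm a_1^2/T$. Insert this bound in Lemma \ref{Regret}, together with $\norm{c_0-b}^2\le2+4\norm a_1^2/p$. Divide by $2T$ and take the expectation given $\theta_0$.
\end{proof}

\section{Exponential Convergence}\label{SecMain}

Let $r_k\in\R^n$ be the vector of residuals $r^j_k=\sy_j-g^N_{\theta_k}(\sx_j)$, so that $L(\theta_k)=|r_k|^2/(2n)$. Let $j_k$ be the index sampled at step $k$, and let $\hat r_k=r_k^{j_k}\mathbf e_{j_k}$, with $\mathbf e_j$ the coordinate vectors. Then $\E[\hat r_k\mid\mathcal F_k]=r_k/n$. Let $V(\theta)$ be the $(1+d)\times n$ matrix with columns $\nabla\phi_{\sx_j}(\theta)$. In this notation, \eqref{SGD} and \eqref{MF} read
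\begin{equation}\label{compact}
\theta^i_{k+1}=\theta^i_k+\frac1NV(\theta^i_k)\hat r_k,\qquad\frac{d\bar\theta_t}{dt}=\frac1nV(\bar\theta_t)\bar r_t,
\end{equation}
where $\bar r_t$ is the mean-field residual. Put
\[
\mathbf K_k=\la V^\top V,\nu^N_k\ra,\qquad\bar{\mathbf K}_t=\la V^\top V,\bar\mu_t\ra,\qquad R=2\sqrt n\,Y,\qquad\lambda=\frac{4R}A.
\]
We have $|r_0|\le R$. Condition \eqref{star} implies $1/A\le\lambda\le1$, $p(A)\ge1/A$ and $n\le A$.

\subsection{Lower bound on the kernel}

Let $\mathcal E$ be the event that each of the $2n$ sets $\mathcal S_{u_j^\pm}$ contains at least $Np(A)/2$ of the $w^i_0$. By \eqref{Chernoff}, $\PP(\mathcal E)\ge1-2ne^{-N/(8A)}$.

\begin{lemma}\label{Kernel}
On $\mathcal E$, if $A_k\le A$, then $\mathbf K_k\succeq3n\lambda I$.
\end{lemma}
\begin{proof}
Let $\Delta=|\sigma_+-\sigma_-|$ and $r\in\R^n$. Choose $j$ with $|r^j|=|r|_\infty$. The two numbers $\sum_lr^l\sigma_\infty(u_j^\pm\cdot\sx_l)$ differ by $\Delta|r|_\infty$, so one of them has modulus at least $\Delta|r|_\infty/2$. Consider a unit $i$ that starts in the corresponding set. Lemma \ref{Frozen} and \eqref{star} give
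\[
\Big|\sum_lr^l\sigma(w^i_k\cdot\sx_l)\Big|\ge\Big(\frac\Delta2-\frac n{2A^2}\Big)|r|_\infty\ge\frac\Delta4|r|_\infty.
\]
The sum on the left is the first coordinate of $V(\theta^i_k)r$. Hence
\[
r^\top\mathbf K_kr\ge\frac{p(A)\Delta^2}{32n}|r|^2\ge3n\lambda|r|^2,
\]
by \eqref{star} again.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}

On $\mathcal E$, let $\tau$ be the first $k$ with $|r_k|>2Re^{-\lambda k/N}$. Off $\mathcal E$, let $\tau=0$. For $k\le\tau$,
\begin{equation}\label{Abound}
A_k\le\frac{2R}N\sum_{j\ge0}e^{-\lambda j/N}\le\frac{4R}\lambda=A.
\end{equation}

Let $k<\tau$. By \eqref{Abound}, $|c^i|\le2A$ on the segment from $\theta^i_k$ to $\theta^i_{k+1}$. On this segment the first two derivatives of each $\phi_{\sx_j}$ are bounded by $CA$. Moreover, $|r_k|\le A$ and $|\theta^i_{k+1}-\theta^i_k|\le CA|r_k|/N$. Taylor's formula gives
\[
r_{k+1}=r_k-\frac1N\mathbf K_k\hat r_k+E_k,\qquad|\mathbf K_k\hat r_k|\le CA^3|r_k|,\qquad|E_k|\le\frac{CA^5}{N^2}|r_k|.
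\]
Define $X_k=r_k^\top\mathbf K_k\hat r_k/|r_k|^2$, and set $X_k=3\lambda$ if $r_k=0$ or $k\ge\tau$. Then $|X_k|\le CA^3$, and $\E[X_k\mid\mathcal F_k]\ge3\lambda$ by Lemma \ref{Kernel}. For $k<\tau$ and $N\ge CA^7$,
\[
|r_{k+1}|^2\le|r_k|^2\Big(1-\frac{2X_k}N+\frac{CA^6}{N^2}\Big)\le|r_k|^2\exp\Big(\frac{2(\lambda-X_k)}N\Big).
\]
Introduce the martingale $M_k=\frac1N\sum_{j<k}(\E[X_j\mid\mathcal F_j]-X_j)$. We have shown that
\[
|r_k|\le R\exp(M_k-2\lambda k/N),\qquad k\le\tau.
\]
On $\mathcal E\cap\{\tau<\infty\}$, therefore, $M_\tau-\lambda\tau/N>\log2$. By Hoeffding's lemma, $\exp(\vartheta(M_k-\lambda k/N))$ is a supermartingale for $\vartheta=\lambda N/(CA^6)$. The maximal inequality yields $\PP(\mathcal E\cap\{\tau<\infty\})\le2^{-\vartheta}$. After enlarging $C$,
\begin{equation}\label{tau}
\PP(\tau<\infty)\le e^{-N/(CA^7)}.
\end{equation}
On $\{\tau=\infty\}$ we have $L(\theta_k)\le8Y^2e^{-2\lambda k/N}$, which gives the stated bound. The increments in \eqref{compact} are then summable, so $\theta_k$ converges to a point of zero loss.

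The proofs of Lemmas \ref{Frozen}(ii) and \ref{Kernel} also apply to the differential equation in \eqref{compact}, with $\int_0^t|\bar r_v|\,dv$ in place of $A_k$. Since $d\bar r_t/dt=-\bar{\mathbf K}_t\bar r_t/n$, we get
\begin{equation}\label{MFdecay}
\bar{\mathbf K}_t\succeq3n\lambda I,\qquad|\bar r_t|\le Re^{-3\lambda t},
\end{equation}
for as long as this integral is at most $A$. But \eqref{MFdecay} keeps the integral below $R/(3\lambda)<A$, so \eqref{MFdecay} holds for all $t$. All trajectories of \eqref{MF} then have speed at most $C\sqrt n\,ARe^{-3\lambda t}$. This gives exponential convergence in $W_2$.

It remains to check \eqref{star}. By Lemma \ref{Tail} and $\omega^2\le2\log(2n)$,
\[
Ap(A)\ge(2n)^{-C/\gamma^2}A^{1-\kappa}.
\]
So $A=(2nY)^{C'/\gamma^2}$ is admissible for $C'$ large. In case (b), the hypothesis $s^2\gamma^2\ge C_0\log(2A)$ of the lemma follows from the condition on $s$. \qed

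\section{GELU and SiLU}\label{SecGELU}

Choose $a\in(0,1]$, $\varsigma>0$ and $\Lambda<\infty$, and enlarge $B$ if necessary, so that
\[
-B\le\sigma\le-\varsigma\quad\text{and}\quad0\le\sigma''\le\Lambda\qquad\text{on }\mathcal I=[z_*-2a,z_*+2a].
\]
Fix $B_1=3B^2/a+5+|z_*|$. Let $m=m(T)$ and $\epsilon=Be^{-\beta m^q}$. Then $3BT^2\epsilon\le a$. For the logistic loss, $|\rho_k|\le1$ and $\rho_k$ has the sign of $y_k$. We say that a unit is \emph{assigned to $j$} if
\[
\sy_jc_0\le0,\qquad|w_0\cdot\sx_j-z_*|\le a,\qquad w_0\cdot\sx_l\le-m-4\quad\text{for all }l\ne j.
\]

\begin{lemma}\label{Trap}
Each unit is assigned to $j$ with probability at least $\tilde p=p(T)/(Cs)$. If $N\ge2B\Lambda T$, then a unit assigned to $j$ satisfies, for all $k\le NT$,
\begin{equation}\label{trapped}
w_k\cdot\sx_j\in\mathcal I,\qquad w_k\cdot\sx_l\le-m\quad\text{for all }l\ne j.
\end{equation}
\end{lemma}
\begin{proof}
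Write $w_0=s(\zeta_1u_j+\zeta_2\sx_j+\zeta^\perp)$. The unit is assigned to $j$ if the four independent events
\begin{gather*}
\sy_jc_0\le0,\qquad|s\zeta_2-z_*|\le a,\\
\max_l|\zeta^\perp\cdot\sx_l|\le2\omega,\qquad s\gamma\zeta_1\ge m+B_1+2s\omega
\end{gather*}
occur. Their probabilities are at least $1/2$, $1/(Cs)$, $1/2$ and $4p(T)$.

Suppose that \eqref{trapped} holds before step $k\le NT$. Then $|c|\le1+BT\le2BT$ up to step $k$. A step that samples $j$ decreases $\sy_jc$, because $\sigma<0$ on $\mathcal I$. Any other step changes $c$ by at most $\epsilon/N$. Hence $\sy_jc\le\epsilon T$ throughout. The steps that do not sample $j$ move $w$ by at most $2BT^2\epsilon$ in total.

Let $z=w\cdot\sx_j$. On $\mathcal I$ we have $\sigma'(z)=\chi(z)(z-z_*)$ with $0\le\chi\le\Lambda$. A step that samples $j$ thus multiplies $z-z_*$ by
\[
1+\frac{|\rho|}N\,\sy_jc\,\chi(z).
\]
If $\sy_jc\le0$, this factor lies in $[0,1]$. Otherwise the step moves $z$ by at most $\epsilon TB/N$. Altogether,
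\[
|z_k-z_*|\le a+3BT^2\epsilon\le2a.
\]
The component of $w$ along $\sx_j$ has therefore moved by at most $3a$. Its orthogonal component changes only in the steps that do not sample $j$, and has moved by at most $a$. So $|w_k-w_0|\le4$, and \eqref{trapped} holds at step $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GELU}]
Let $I_j$ be the set of units assigned to $j$, and let $\norm w^2=\frac1N\sum_i|w^i|^2$. By \eqref{Chernoff} and the chi-square tail bound, with probability at least $1-ne^{-N\tilde p/8}-e^{-N/8}\ge1-\delta$ we have $|I_j|\ge N\tilde p/2$ for all $j$, and $\norm{w_0}^2\le2s^2d$. We work on this event.

The features are unbounded, so we first show that $\norm{S_k}^2\le N/2$ for $k<NT$. Suppose this holds before step $k$. Lemma \ref{Regret} with $b=0$ gives $\norm{c_l}^2\le3T$ for $l\le k$. Use $|z\sigma'-\sigma|\le B$ and $\rho_l\,g^N_{\theta_l}(x_l)\le\sup_v v/(1+e^v)\le1$ to get
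\[
\norm{w_{l+1}}^2-\norm{w_l}^2\le\frac2N\big(1+B\norm{c_l}\big)+\frac{B^2}{N^2}\norm{c_l}^2\le\frac{CT}N.
\]
Hence $\norm{S_k}^2\le C(1+\norm{w_k}^2)\le C(s^2d+T^2)\le N/2$, which closes the induction.

Now put
\[
\Theta=\frac{2\log T}\varsigma,\qquad b=-\Theta\sum_{j=1}^n\sy_j\frac N{|I_j|}\mathbf 1_{I_j}.
\]
Then $\norm b^2\le2n^2\Theta^2/\tilde p$. Since $T\ge Cn$, Lemma \ref{Trap} gives
\[
y_k(b,S_k)\ge\Theta(\varsigma-n\epsilon)\ge\log T,
\]
so $\ell((b,S_k),y_k)\le1/T$. Lemma \ref{Regret} with $H=N/2$ yields
\[
\frac1{NT}\sum_{k<NT}\ell_k\le\frac{\norm{c_0-b}^2+2}T\le\frac{Csn^2\log^2T}{T\,p(T)}.
\]
Take the expectation given $\theta_0$.
\end{proof}

\section{Fluctuations of the Trained Network}\label{SecCLT}

After the conditioning in Theorem \ref{CLTinf}, each set $\mathcal S_u$ still has probability at least $p(A)$, by Lemma \ref{Frozen}(i). Section \ref{SecMain} used nothing else about the law of $w_0^i$, so its conclusions remain true. In this section, constants may depend on everything except $N$, $k$ and $T$. Put $t_k=k/N$ and
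\[
Z_k(f)=\la f,\nu^N_k-\bar\mu_{t_k}\ra,\qquad\varepsilon_k=r_k-\bar r_{t_k},\qquad\xi_k=\hat r_k-r_k/n.
\]

\begin{lemma}\label{TailFluct}
For $f\in C^\infty(\R^{1+d})$, all integers $T\ge0$ and all large $N$,
\[
\E\Big[\mathbf 1_{\tau=\infty}\sup_{k\ge NT}|Z_k(f)-Z_{NT}(f)|\Big]\le CN^{-1/2}e^{-\lambda T}.
\]
\end{lemma}
\begin{proof}
Let $\bar\theta^i_t$ solve \eqref{MF} with initial value $\theta^i_0$. These trajectories are i.i.d.\ and stay in a fixed compact set. By \eqref{Abound}, so do the $\theta^i_k$ for $k\le\tau$. For $k<\tau$, the $\xi_k$ are martingale differences, and $|r_k|+|\xi_k|\le Ce^{-\lambda t_k}$. Taylor's formula, \eqref{compact} and \eqref{MFdecay} give, for $k<\tau$,
\begin{align}
Z_{k+1}(f)-Z_k(f)&=\frac1{nN}\Big(\la\nabla f^\top V,\bar\mu_{t_k}\ra\varepsilon_k+Z_k(\nabla f^\top V)\,r_k\Big)\notag\\
&\quad+\frac1N\la\nabla f^\top V,\nu^N_k\ra\xi_k+O\big(N^{-2}e^{-\lambda t_k}\big).\label{Zeq}
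\end{align}
Define
\[
d_k=N^{-1/2}+\max_{j\le k}\Big(\E\Big[\mathbf 1_{j\le\tau}\frac1N\sum_i|\theta^i_j-\bar\theta^i_{t_j}|^2\Big]\Big)^{1/2}.
\]
Comparison with the empirical measure of the i.i.d.\ trajectories shows that $\norm{\mathbf 1_{k\le\tau}Z_k(\psi)}_{L^2}\le C_\psi d_k$ for every smooth $\psi$.

We have $\varepsilon^j_k=-Z_k(\phi_{\sx_j})$, so \eqref{Zeq} contains the recursion
\begin{align*}
\varepsilon_{k+1}&=\Big(I-\frac{\bar{\mathbf K}_{t_k}}{nN}\Big)\varepsilon_k-\frac1{nN}Z_k(V^\top V)r_k\\
&\quad-\frac1N\mathbf K_k\xi_k+O\big(N^{-2}e^{-\lambda t_k}\big).
\end{align*}
The matrix multiplying $\varepsilon_k$ is deterministic. By \eqref{MFdecay}, its norm is at most $e^{-3\lambda/N}$ for large $N$. Solve the recursion on $\{k\le\tau\}$, inserting the $\mathcal F_j$-measurable factor $\mathbf 1_{j<\tau}$ in the $j$-th term. The martingale terms are orthogonal, and so
\begin{align}
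\norm{\mathbf 1_{k\le\tau}\varepsilon_k}_{L^2}&\le\frac{Ce^{-3\lambda t_k}}{\sqrt N}+\frac CN\sum_{j<k}e^{-3\lambda(t_k-t_j)-\lambda t_j}d_j\notag\\
&\quad+\frac CN\Big(\sum_{j<k}e^{-6\lambda(t_k-t_j)-2\lambda t_j}\Big)^{1/2}\notag\\
&\le Ce^{-\lambda t_k}d_k.\label{epsbound}
\end{align}

For $k<\tau$, the increment of $\theta^i_k-\bar\theta^i_{t_k}$ equals
\[
\frac1{nN}\Big(\big(V(\theta^i_k)-V(\bar\theta^i_{t_k})\big)r_k+V(\bar\theta^i_{t_k})\varepsilon_k\Big)+\frac1NV(\theta^i_k)\xi_k+O\big(N^{-2}e^{-\lambda t_k}\big).
\]
Summing over the steps and using \eqref{epsbound}, we find
\[
d_k\le CN^{-1/2}+\frac CN\sum_{j<k}e^{-\lambda t_j}d_j.
\]
The discrete Gronwall inequality gives $\sup_kd_k\le CN^{-1/2}$.

Finally, sum \eqref{Zeq} over $NT\le k<\tau$. The $k$-th drift term has $L^2$ norm at most $CN^{-3/2}e^{-\lambda t_k}$. By Doob's inequality, the supremum of the martingale part has $L^2$ norm at most $CN^{-1/2}e^{-\lambda T}$. The lemma follows.
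\end{proof}

\begin{proof}[Proof of Theorem \ref{CLTinf}]
Between consecutive times $t_k$, the quantity $\la f,\bar\mu_t\ra$ changes by $O(1/N)$. So Lemma \ref{TailFluct} and \eqref{tau} give, for every $\epsilon>0$,
\begin{equation}\label{tight}
\limsup_{N\to\infty}\PP\Big(\sup_{T\le t\le\infty}\big|\la f,\eta^N_t-\eta^N_T\ra\big|>\epsilon\Big)\le\frac{Ce^{-\lambda T}}\epsilon.
\end{equation}
By Theorem \ref{Old} and the portmanteau theorem, $\la f,\bar\eta\ra$ obeys the same bound on each interval $[T,T']$, and hence on $[T,\infty)$. It therefore has an almost sure limit at infinity, and this limit is Gaussian.

Stop both processes at time $T$. The stopped processes converge in $D_\R([0,\infty])$ by Theorem \ref{Old}. By \eqref{tight}, the error caused by stopping vanishes as $T\to\infty$. The result follows from \cite[Theorem 3.2]{Billingsley}. For the prediction at $x$, take $f=\phi_x$.
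\end{proof}

\section{Necessity of the Logarithmic Variance}\label{SecLower}

\begin{proof}[Proof of Theorem \ref{Lower}]
Here $C$ is an absolute constant. For a given unit write $z_j=w\cdot\sx_j$, so that $z_3=z_1+z_2$. Divide the steps into consecutive blocks of length $Y$. We work on the event that
\begin{itemize}
\item every unit starts with $|z_j|\le\frac14\log Y$ for $j=1,2,3$, and
\item each of the first $e^{Y/100}$ blocks samples every index at least $Y/4$ times.
\end{itemize}
By the Gaussian tail bound and Hoeffding's inequality, this event has at least the stated probability. We consider only steps $k\le e^{Y/100}$. Let $k_1=\lfloor NY^{-1/4}\rfloor$ and $k_2=\lfloor N/4\rfloor$.

\emph{Step 1: all units saturate with the same signs.} For $k\le k_2$, induction gives $0\le c^i_k\le Yk/N\le Y/4$, and so all residuals lie in $[Y/4,Y]$. In particular $L(\theta_k)\ge Y^2/32$. The inputs have nonnegative inner products, so every $c$ and every $z_j$ is nondecreasing. Thus $\sigma(z_j)\ge\frac12Y^{-1/4}$ and $c_k\ge Y^{3/4}k/(8N)$.

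Let $G(z)=2z+2\sinh z$, so that $G'=1/\sigma'$. A step that samples index $1$ increases $z_1$ by $\rho c\,\sigma'(z_1)/(4N)\le1$. It therefore increases $G(z_1)$ by at least $\rho c/(4eN)$. There are at least $k_1/10$ such steps between $k_1/2$ and $k_1$, and in each of them $c\ge Y^{1/2}/20$. Hence $G(z_1)\ge Y^{5/4}/C-CY^{1/4}$ at step $k_1$. The same holds for $z_2$. For large $Y$, every unit thus satisfies
\[
e^{z_1}\ge2Y,\qquad e^{z_2}\ge2Y\qquad\text{for }k_1\le k\le k_2.
\]
At step $k_1$ all output weights lie in $[0,Y^{3/4}]$. From then on $1-\sigma(z_j)\le1/Y$. So at step $k_2$ they lie in $[Y/20,Y/4]$ and differ from each other by at most $Y^{3/4}+1$.

\emph{Step 2: the units stay saturated.} Let $\bar c=\frac1N\sum_ic^i$. We show by induction on $k\ge k_2$ that, for every unit,
\begin{equation}\label{H}
e^{z_1},\,e^{z_2}\ge Y,\qquad|c-\bar c|\le2Y^{3/4},\qquad Y/25\le\bar c\le9Y/10.
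\end{equation}
While \eqref{H} holds, we have $c\in[Y/30,Y]$ and $|g^N_\theta(\sx_j)-\bar c|\le1$. Moreover $|\rho|\le Y$, and $\rho\ge Y/11$ when index $1$ or $2$ is sampled.

First, $\bar c_{k+1}=\bar c_k+(y_k-\bar c_k+O(1))/N$. Within a block, $\bar c$ changes by at most $Y^2/N\le1$. The average of $y_k$ over a block lies in $[Y/2,7Y/8]$. So a full block increases $\bar c$ if it starts below $Y/2-C$, and decreases it if it starts above $7Y/8+C$. This keeps $\bar c$ in $[Y/20-2,\,7Y/8+C]$.

Next let $U=e^{z_1}$. Its increment is at least $U$ times the increment of $z_1$. Since $e^z\sigma'(z)=\sigma(z)^2$, sampling index $1$ increases $U$ by at least $Y^2/(CN)$. Sampling index $2$ leaves $U$ unchanged. Since $\sigma'(z_3)\le e^{-z_1-z_2}$, sampling index $3$ decreases $U$ by at most $Y/(4N)$. A full block therefore adds at least $Y^3/(CN)$ to $U$, and part of a block removes at most $1/4$. Hence
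\[
U_k\ge u_k:=2Y-1+\frac{Y^2}{CN}(k-k_2-2Y)_+.
\]
The same bound holds for $e^{z_2}$.

Finally, $1-\sigma(z_j)\le1/u_k$ for all units and all $j$. So after step $k_2$, the difference between two output weights changes by at most
\[
\sum_{l=k_2}^k\frac Y{Nu_l}\le C+\frac CY\log\Big(1+\frac{Yk}N\Big)\le C,
\]
because $k\le e^{Y/100}$. This closes the induction.

By \eqref{H}, the outputs at $\sx_1$ and $\sx_3$ differ by at most $2$, while the labels differ by $Y/2$. Thus $L(\theta_k)\ge(Y/2-2)^2/12\ge Y^2/50$.
\end{proof}

\begin{remark}\label{NotLazy}
The bounds on $z_1$ and $z_2$ in Step 1 apply to each unit that starts with $|z_j|\le\frac14\log Y$, wherever the other units start. Take $s^2=C\log Y$ and a polynomial width for which Theorem \ref{Main} applies. As $Y\to\infty$, all but a vanishing fraction of the units satisfy this initial bound. By time $Y^{-1/4}$ they are all saturated in the positive quadrant, although three quarters of them started outside it. The features of almost all units have then become nearly identical, and the loss still converges to zero.
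\end{remark}

\section{Conclusion}\label{SecConc}

For separated data and a sufficiently large initial variance, SGD in the mean-field scaling minimizes the training loss with polynomial resources. For sigmoids with the square loss, the convergence of the mean-field flow, which earlier results assume, is now a conclusion. The central limit theorem then holds up to the end of training.

These results fall short of a general convergence theorem. We do not know whether the infinite-width flow reaches the minimum for every Gaussian variance; Theorem \ref{Lower} shows only that polynomial bounds can fail. The argument does not cover ReLU, nor input distributions for which no useful halfspace has a margin. The exponents are large, and we have not optimized them. Finally, the guarantee comes from rare units that keep their features. It shows that the motion of the other units cannot prevent convergence, but it does not show that this motion improves generalization.

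\appendix
\section{Proof of Lemma \ref{Tail}}

For each $\epsilon>0$ there is $C_\epsilon$ such that $\PP(\zeta_1\ge v)\ge C_\epsilon^{-1}e^{-(1+\epsilon)v^2/2}$ for all $v\ge0$. Let $v$ be the threshold in \eqref{pdef}.

If $q=2$, then $m(A)^2=(2\log A+\log B_1)/\beta$. Young's inequality gives
\[
\frac{v^2}2\le(1+\epsilon)\frac{\log A}{\beta s^2\gamma^2}+C_\epsilon\Big(\frac1{s^2\gamma^2}+\frac{\omega^2}{\gamma^2}\Big).
\]
Choose $\epsilon$ so that $(1+\epsilon)^2\le\kappa\beta s^2\gamma^2$. This proves (a).

If $q=1$, then $m(A)+B_1\le C\log(2A)$. For $C_0$ large,
\[
v^2\le\frac{C\log^2(2A)}{s^2\gamma^2}+\frac{8\omega^2}{\gamma^2}\le\frac12\log(2A)+\frac{8\omega^2}{\gamma^2}.
\]
Taking $\epsilon=1$ proves (b). \qed

\end{document}
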